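\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}

\begin{document}

\title{Mixing-angle independent bounds on $X(2370)$ production in $J/\psi$ and $\psi(2S)$ radiative decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine how glueball-charmonium mixing enters the radiative production of the $X(2370)$. Recent analyses add a mixing amplitude to an independent direct amplitude. They find rates that vary strongly with the mixing angle $\phi_{gc}$, with cancellations at $\phi_{gc}\approx0.01$ for the $J/\psi$ and $\phi_{gc}\approx0.11$ for the $\psi(2S)$. We first show, within the same mixing scheme, that the quenched amplitude of a pure glueball already contains the term linear in $\phi_{gc}$. We then write the full two-gluon amplitude as a Euclidean integral with a positive kernel. At leading order in the weak-binding approximation, and for any nodeless two-gluon wave function, the $J/\psi$ amplitude lies between $0.59$ and $1$ times its $\eta_c$ pole term. Under the same assumptions, ${\cal B}(\psi(2S)\to\gamma X)/{\cal B}(J/\psi\to\gamma X)$ lies between $6.6\%$ and $27.5\%$ for every mixing angle, so neither cancellation occurs. Finally, we bound the mixing angle and the coupling of the $X(2370)$ to the topological charge density. The $\psi(2S)$ prediction can be tested at BESIII.
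\end{abstract}

\maketitle

\textit{Introduction.}
Identifying a glueball would show directly that gluons bind to each other. The leading pseudoscalar candidate is the $X(2370)$, observed in radiative $J/\psi$ decay~\cite{BES11} and later assigned $J^{PC}=0^{-+}$~\cite{BES24}. Its mass agrees with lattice QCD~\cite{MP,Chen06}, and BESIII has argued that it is dominantly a glueball~\cite{BES26}. The four measured product branching ratios add up to $8.8\times10^{-4}$~\cite{BES26}, although the extraction of these signals has since been re-examined~\cite{Reanalyses}. The quenched lattice prediction for a pure glueball is only $2.3(8)\times10^{-4}$~\cite{Gui}.

Chen, Gui, Li and Sun attributed the excess to a small $c\bar c$ admixture, whose M1 amplitude they added to the quenched one~\cite{CGLS}. Zhu and Zhao~\cite{ZZ} embedded this mechanism in the $\eta-\eta'-G-\eta_c$ scheme~\cite{TLZ} and extended it to the $\psi(2S)$. They found destructive interference at $\phi_{gc}\approx0.01$ for the $J/\psi$ and at $\phi_{gc}\approx0.11$ for the $\psi(2S)$, and proposed the second decay as a measurement of $\phi_{gc}$. A recent lattice study also adopts the mixing explanation~\cite{Lat26}. In this picture the $\psi(2S)$ rate cannot be predicted until the angle is known.

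Are the two amplitudes really independent? The two-gluon description of radiative decays~\cite{KKKS,CFL} suggests otherwise, because its soft-photon limit is an M1 transition followed by annihilation~\cite{Voloshin}. That description has been evaluated with particular gluon form factors, whose model dependence was pointed out in Ref.~\cite{CFL}.

In this paper we derive results that hold for a whole class of wave functions. We first define the two-gluon wave function. We then take the quenched limit of the mixing scheme. Next we reduce the decay amplitude to a positive kernel, and in the end we use it to bound the branching ratios.

\textit{Pseudoscalar glueball wave function.}
Let $X$ have momentum $K$ and mass $M_X$, and let the gluons carry $k_{1,2}=K/2\pm q$. Parity allows one tensor in the Fourier transform of $\langle X|T\,gA^a_\mu\,gA^b_\nu|0\rangle$~\cite{CFL},
\begin{equation}
\chi^{ab}_{\mu\nu}=\delta^{ab}\,T_{\mu\nu}\,\Phi(q),\qquad
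T_{\mu\nu}=\epsilon_{\mu\nu\rho\sigma}q^\rho K^\sigma .
\end{equation}
In the $X$ rest frame $\Phi$ depends only on $q_0^2$ and $\bm q^2$. It includes the couplings, the gluon propagators and any light-quark component reached through two gluons.

Our bounds rest on three assumptions.

(i) The charm line emits two gluons and is treated at leading order in weak binding~\cite{KKKS}. In a charmonium of mass $M$, each quark has mass $m=M/2$ and carries half of the momentum.

(ii) The width of $X$ is neglected, and $\Phi$ permits the Wick rotation $q_0=iQ\cos\theta$, $|\bm q|=Q\sin\theta$.

(iii) Up to a constant phase, $\Phi\ge0$ at Euclidean momenta.

Assumption (iii) is natural for a ground state, but we do not derive it from QCD. We relax it below. It makes
\begin{equation}
d\nu=\frac{d^4q_E}{(2\pi)^4}\,\bm q^2\,\Phi
\end{equation}
a positive measure. No shape or size is assumed for $\Phi$.

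\textit{The mixing scheme and its quenched limit.}
This section does not use (i)--(iii). For a vector charmonium $V$ and photon momentum $\bm k$, we define the form factor $F$ by
\begin{equation}
\Gamma(V\to\gamma X)=\tfrac13\,\alpha Q_c^2\,|\bm k|^3F^2 .
\label{eq:width}
\end{equation}
The mixing scheme gives $F=F_0\cos\phi_{gc}-F_c\sin\phi_{gc}$, where $F_0$ and $F_c$ belong to the basis states $G$ and $c\bar c$. References~\cite{CGLS,ZZ} identify $F_0$ with the quenched result.

To test this identification we use the replica method~\cite{DS}. Take $n$ degenerate charm flavors, with the $J/\psi$ made of the first. Omitting the OZI-suppressed self-contraction of the $J/\psi$, the lattice correlator is
\begin{equation}
-\big\langle O_G(\tau)\,{\rm Tr}[\gamma^\mu S(0,y)\gamma^iS(y,0)]\big\rangle_n .
\end{equation}
Here the current sits at the origin, the $J/\psi$ source at $y$, and the glueball operator at Euclidean time $\tau>0$. The number $n$ enters only through the weight $\det^n(\slashed D+m_c)$, so the quenched theory is $n=0$. Annihilation of the valence pair needs no further quark loop and survives at $n=0$. This is why Lee and Weingarten could compute scalar mixing energies without sea quarks~\cite{LW}.

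In the mixing Hamiltonian, $G$ couples with strength $x$ to each of the $n$ states $c_i\bar c_i$, which lie $\delta m$ above it. The parameters do not depend on $n$, as is also assumed in Ref.~\cite{CGLS} when two flavors are converted to one. Only the flavor singlet mixes, with $\tan2\phi_n=2\sqrt n\,x/\delta m$. The M1 transition reaches only $c_1\bar c_1$, whose overlap with the singlet is $1/\sqrt n$. Hence
\begin{equation}
F(n)=F_0\cos\phi_n-F_c\,\frac{\sin\phi_n}{\sqrt n}.
\end{equation}
This is analytic at $n=0$, where
\begin{equation}
F_{\rm quen}=F_0-\frac{x}{\delta m}F_c .
\end{equation}
The quenched amplitude is therefore not $F_0$. Setting $n=1$ and eliminating $F_0$ with $x/\delta m=\frac12\tan2\phi_{gc}$, we obtain
\begin{equation}
F=\cos\phi_{gc}\left[F_{\rm quen}+\frac{\tan^3\phi_{gc}}{1-\tan^2\phi_{gc}}\,F_c\right].
\label{eq:cubic}
\end{equation}
The term linear in $\phi_{gc}$ has cancelled.

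For numbers we take $|F_{\rm quen}|=0.0090~{\rm GeV}^{-1}$ and $F_c=1.227~{\rm GeV}^{-1}$~\cite{Gui,CGLS}. At $\phi_{gc}=0.03$ the additive formula raises the rate about tenfold, while Eq.~(\ref{eq:cubic}) changes it by less than $1\%$. At $\phi_{gc}=0.094$, the upper end of the two-flavor lattice range~\cite{Zhang,CGLS}, the change is still below $25\%$.

These numbers presume that the lattice result has reached its large-$\tau$ limit. At $n=0$ only one insertion of $x$ contributes, since each return from $G$ to $c\bar c$ costs a factor $n$. If $O_G$ couples to $G$ alone, integrating over the time of that insertion gives the effective amplitude
\begin{equation}
F_{\rm eff}(\tau)=F_0-\frac{x}{\delta m}F_c\left(1-e^{-\delta m\,\tau}\right).
\label{eq:tau}
\end{equation}
The additive formula corresponds to $\tau=0$, whereas $F_{\rm quen}$ requires $\tau\gg1/\delta m\approx0.3$~fm. We have not reanalyzed the data of Ref.~\cite{Gui}, so two cases remain. If that result is asymptotic, charm mixing cannot explain the excess. If it is not, then $2.3\times10^{-4}$ is not the pure-glueball rate. Mixing with light quarks is a separate effect, which this argument does not constrain.

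\textit{Pseudoscalar production in charmonium radiative decays.}
The off-shell $V\to\gamma g^*g^*$ amplitude is known~\cite{KKKS}. We derive its pseudoscalar projection in the form needed for the bounds.

Let $P=K+k$ be the charmonium momentum. In the $X$ rest frame choose
\begin{equation}
k=\omega(1,0,0,1),\qquad \omega=\frac{M^2-M_X^2}{2M_X}.
\end{equation}
The photon polarization $\varepsilon$ lies along $\hat x$ and the charmonium polarization $E$ along $\hat y$. The gluon polarizations are spatial, and are replaced by $\varepsilon_1^i\varepsilon_2^j\to M_X\epsilon^{ijl}q^l$ up to an overall sign. Thus $k_i\cdot\varepsilon_j=0$, terms symmetric in $\varepsilon_1,\varepsilon_2$ drop out, and $\bm w=\bm\varepsilon_1\times\bm\varepsilon_2\to2M_X\bm q$.

Define $\sigma_a=\slashed k_a\slashed\varepsilon_a$, $s_a=P\cdot\varepsilon_a$ and $D_a=k_a^2-P\cdot k_a$. By the Dirac equation, emission in the order $a,b,c$ gives $N_{cba}/(D_cD_a)$, with
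\begin{equation}
N_{cba}=\tfrac14{\rm Tr}\big[\slashed E(\sigma_c+s_c)\slashed\varepsilon_b(\sigma_a-s_a)\big]=N_{abc}.
\end{equation}
Here $s_\gamma=0$ and $s_i=-\omega\varepsilon_i^z$. The trace $N_{21\gamma}$ is the determinant of the scalar products of $(k,\varepsilon,E)$ with $(\varepsilon_1,\varepsilon_2,k_2)$, which equals $k\cdot k_2\,w_z+\omega\,\bm q_\perp\cdot\bm w_\perp$. In $N_{2\gamma1}$ the $\sigma_2\sigma_1$ term is symmetric in $\varepsilon_1,\varepsilon_2$. The terms linear in $s_i$ give $-\omega\,\bm q_\perp\cdot\bm w_\perp$. With $L=\bm q^2-q_0q_z$, we have
\begin{align}
N_{21\gamma}&=2\omega M_X\,(L+M_Xq_z/2),\nonumber\\
N_{12\gamma}&=2\omega M_X\,(L-M_Xq_z/2),\nonumber\\
N_{2\gamma1}&=-2\omega M_X\,\bm q_\perp^2 .
\end{align}
The denominators are $D_\gamma=-\omega M_X$ and $D_{1,2}=-(\Delta\pm q\cdot k)$, where $\Delta=m^2-q^2$. We use $q_z\,q\cdot k-\omega\bm q_\perp^2=-\omega L$ and $2\Delta-\omega M_X=2k_1\cdot k_2$. The three photon positions then sum to
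\begin{equation}
\frac{N_{21\gamma}}{D_2D_\gamma}+\frac{N_{12\gamma}}{D_1D_\gamma}+\frac{N_{2\gamma1}}{D_1D_2}
=\frac{4\,k_1\cdot k_2\,L}{D_1D_2}.
\end{equation}

The decay amplitude has modulus $eQ_c\,|F|\,P\cdot k$. With $\langle0|\bar c\gamma^\mu c|V\rangle=f_VME^\mu$ and $C_F=4/3$, we find, up to a phase,
\begin{equation}
F=\frac{8C_Ff_VM}{M^2-M_X^2}\,I,\qquad
I=\int\!\frac{d^4q_E}{(2\pi)^4}\,\Phi\,\frac{k_1\cdot k_2\,L}{D_1D_2}.
\label{eq:F}
\end{equation}
The quark poles lie at $q_0=\pm\omega/2\pm E_q$ with $E_q\ge m$. They allow the Wick rotation when $\omega<M$, that is, $M_X>(\sqrt2-1)M$. This holds for the $X(2370)$ in both charmonium decays. It fails for $\Upsilon$ decays and for the $\eta^{(\prime)}$, to which our bounds do not apply.

We now show that the kernel is positive after averaging over the direction of $\bm q$. Put $\zeta=q_0-q_z$, so that $L=Q^2+q_0\zeta$ and $D_1D_2=\Delta^2-\omega^2\zeta^2$. In the average, $\zeta$ runs uniformly between $iQe^{\pm i\theta}$, so
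\begin{equation}
\langle\zeta^j\rangle=(iQ)^j\,\frac{\sin(j+1)\theta}{(j+1)\sin\theta}.
\end{equation}
We expand in $\beta=\omega^2Q^2/\Delta^2\le\omega^2/M^2<1$ and obtain
\begin{gather}
I=\int d\nu\,h,\qquad h=\frac{M_X^2/4+Q^2}{(m^2+Q^2)^2}\,W,\label{eq:h}\\
W=\sum_{j\ge0}\frac{(-\beta)^jg_j(\theta)}{\sin^3\theta},\nonumber\\
g_j=\frac{\sin(2j+1)\theta}{2j+1}-\frac{\cos\theta\,\sin(2j+2)\theta}{2j+2}.\nonumber
\end{gather}
Differentiation gives
\begin{equation}
\frac{dg_j}{d\theta}=\Big(2+\frac1{j+1}\Big)\sin^2\theta\,\cos\theta\;U_j(\cos2\theta),
\end{equation}
where $U_j$ is the Chebyshev polynomial of the second kind. Since $g_j(0)=0$, the generating function of the $U_j$ yields
\begin{equation}
W=\int_0^{\sin\theta}\frac{3s^2ds}{\sin^3\theta}\int\frac{d\mu(\xi)}{1+2\xi\beta c+\xi^2\beta^2}.
\label{eq:W}
\end{equation}
Here $c=1-2s^2$, and $d\mu$ has mass $2/3$ at $\xi=1$ and density $1/3$ on $[0,1]$.

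Equation~(\ref{eq:W}) is the average of a positive function over a probability measure that does not depend on $M$. It increases with $\sin\theta$, from $(1+\beta/3)/(1+\beta)^2$ to $\sum_j\beta^j/(2j+1)$. For $\beta\le1/4$ it follows that
\begin{equation}
\frac1{1+2\beta}\le W\le1+\frac{4\beta}9 .
\label{eq:Wb}
\end{equation}

As a check, take on-shell gluons, $q_0=0$ and $Q=M_X/2$. With $r=M_X^2/M^2$ we get $m^2h=r\ln(1/r)/(1-r^2)$. This is the $r$ dependence of the known absorptive pseudoscalar amplitude~\cite{KKKS,CFL}.

\textit{Bounds on the branching ratios.}
From now on, unprimed quantities refer to the $J/\psi$ and primed ones to the $\psi(2S)$. We use $M_X=2.376$~GeV and take the other inputs from Ref.~\cite{PDG}. Then $r=0.5886$, $r'=0.4155$, $\beta\le0.072$ and $\beta'\le0.206$. With $u=4Q^2/M_X^2$,
\begin{equation}
h=\frac{r}{m^2}\,\frac{(1+u)W}{(1+ru)^2},\qquad
\beta=\frac{(1-r)^2u}{(1+ru)^2}.
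\end{equation}

We first compare the full amplitude with its mixing term. For a spin-singlet pair at rest, $T_{\mu\nu}\gamma^\nu(m-\slashed q)\gamma^\mu$ reduces to $2M\bm q^2\gamma^0\gamma_5$, up to a phase and terms odd in $\bm q$. The off-diagonal element of the squared mass matrix is therefore $2C_Ff_VM^2\int d\nu/\Delta$. We define
\begin{equation}
|\phi_{gc}|=\frac{2C_Ff_VM^2}{M^2-M_X^2}\int\frac{d\nu}{\Delta},\qquad
F_{\rm pole}=\frac4M\,|\phi_{gc}|,
\end{equation}
where $4/M$ is the leading-order M1 form factor. Other off-shell conventions rescale the angle by factors that tend to one as $r\to1$.

By Eq.~(\ref{eq:F}), $F/F_{\rm pole}$ is an average, with the positive weight $d\nu/\Delta$, of
\begin{equation}
\rho=\frac{r(1+u)}{1+ru}\,W .
\end{equation}
As $r\to1$ we have $\rho\to1$, so the mixing term is exactly the pole of the two-gluon amplitude. For $r\ge1/2$, two elementary inequalities hold:
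\begin{gather}
(1+ru)(1+2\beta)\le1+ru+2(1-r)^2u\le1+u,\nonumber\\
\frac{r(1+u)}{1+ru}=1-\frac{1-r}{1+ru}\le1-\beta .
\end{gather}
Together with Eq.~(\ref{eq:Wb}) they give $r\le\rho\le1$, and so
\begin{equation}
0.588\le F/F_{\rm pole}\le1 .
\label{eq:rho}
\end{equation}
The non-pole remainder always interferes destructively, but it removes at most $41\%$ of the pole term. There is no zero. Writing ${\cal B}={\cal B}(J/\psi\to\gamma X)$, Eq.~(\ref{eq:width}) then confines the angle to
\begin{equation}
0.014\le\frac{|\phi_{gc}|}{\sqrt{{\cal B}/10^{-3}}}\le0.024 .
\end{equation}

We turn to the $\psi(2S)$. Dividing by $\Gamma_{ee}=4\pi\alpha^2Q_c^2f_V^2/(3M)$ removes the decay constant:
\begin{equation}
\frac{{\cal B}(V\to\gamma X)}{{\cal B}(V\to e^+e^-)}=\frac{32}{9\pi\alpha}\,(M^2-M_X^2)\,I^2 .
\label{eq:Bee}
\end{equation}
With ${\cal B}'_{ee}/{\cal B}_{ee}=0.133$, we obtain
\begin{equation}
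R\equiv\frac{{\cal B}(\psi(2S)\to\gamma X)}{{\cal B}(J/\psi\to\gamma X)}=0.268\left(\frac{I'}{I}\right)^2 .
\end{equation}
The same measure $d\nu$ enters $I$ and $I'$, so it suffices to bound $h'/h$ pointwise.

For the lower bound, Eq.~(\ref{eq:W}) gives $W/\Delta^2=m^{-4}\langle1/Y\rangle$, where
\begin{equation}
Y=(1+ru)^2+2\xi c(1-r)^2u+\frac{\xi^2(1-r)^4u^2}{(1+ru)^2}.
\end{equation}
We claim that $Y'\le Y$. Since $r'<r$, the difference $Y'-Y$ increases with $c$, and we may set $c=1$. There $\sqrt Y=1+ru+\xi(1-r)^2u/(1+ru)$. The difference $\sqrt Y-\sqrt{Y'}$ is smallest at $\xi=1$, where it equals
\begin{equation}
u(r-r')\,\frac{(r+r'-1)+(r+r'+rr'-1)u+rr'u^2}{(1+ru)(1+r'u)} .
\end{equation}
This is nonnegative because $r+r'=1.004$. Hence $h'/h\ge(M/M')^4=0.498$. The closeness of $r+r'$ to one is harmless. For $M_X$ down to $2.33$~GeV the expression stays above $-3\times10^{-4}$, which weakens the bound by less than $0.1\%$.

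For the upper bound, put $z=1~{\rm GeV}^2/\Delta'$. Equation~(\ref{eq:Wb}) and $1+a\le e^a$ give
\begin{align}
\frac{h'}h&\le\frac{\Delta^2+2\omega^2Q^2}{\Delta'^2}\left(1+\frac{4\omega'^2Q^2}{9\Delta'^2}\right)\nonumber\\
&\le(1-0.619z-3.68z^2)(1+1.242z-4.21z^2)\nonumber\\
&\le\exp(0.623z-7.89z^2)<1.013 .
\end{align}
Therefore $0.498\le I'/I\le1.013$, and our main result is
\begin{equation}
6.6\%\le R\le27.5\% .
\label{eq:R}
\end{equation}
The leptonic branching ratios add a $3\%$ relative error to both ends.

The mixing angle does not appear in Eq.~(\ref{eq:R}). The ratio $h'/h$ tends to $(M/M')^4$ as $Q\to0$ and to $1$ as $Q\to\infty$. Without further information on $\Phi$, the lower end is thus optimal and the upper end is optimal to $3\%$. A wave function concentrated at the on-shell point gives $R=11\%$, close to the $12\%$ rule~\cite{AP}. A measurement of $R$ probes the relative momentum of the gluons. Table~\ref{tab} gives the predictions for each decay mode.

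\begin{table}[t]
\caption{Product branching ratios for $V\to\gamma X(2370)$, $X\to f$, in units of $10^{-5}$. The $J/\psi$ data are from Ref.~\cite{BES26}. The $\psi(2S)$ ranges apply Eq.~(\ref{eq:R}) to the central values.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
$f$ & $J/\psi$ & $\psi(2S)$\\ \hline
$K\bar K\pi$ & $32.5\pm2.5^{+7.3}_{-7.5}$ & $2.2$--$8.9$\\
$\pi\pi\eta$ & $32\pm1^{+9}_{-10}$ & $2.1$--$8.8$\\
$\pi\pi\eta'$ & $19.4\pm0.4^{+3.3}_{-8.8}$ & $1.3$--$5.3$\\
$K\bar K\eta'$ & $3.9\pm0.5\pm1.0$ & $0.26$--$1.1$\\
Sum & $88$ & $5.8$--$24$
\end{tabular}
\end{ruledtabular}
\end{table}

The absence of a $\psi(2S)$ zero survives a sizable violation of (iii). Let a real $\Phi$ change sign, and split $I=I_+-I_-$ into its positive and negative parts, with $I_+\ge I_-$. Then $I'\ge0.498I_+-1.013I_-$, so a zero requires $I_-/I_+>0.49$.

The four-state basis misses the main $\psi(2S)$ contribution. The pole of $F'$ is the spin partner $\eta_c(2S)$, which that basis omits. It contains only the hindered transition to $\eta_c(1S)$, whose measured width corresponds to a form factor of $0.062~{\rm GeV}^{-1}$. In our counting this is a relativistic correction, and adding it by hand cannot produce a zero. Indeed, Eqs.~(\ref{eq:F}) and (\ref{eq:rho}), with $f'_V/f_V=0.71$ and $I'/I\ge0.498$, give $F'\ge0.15\,|\phi_{gc}|~{\rm GeV}^{-1}$.

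The kernel also constrains the gluonic coupling $a_X=|\langle0|\frac{\alpha_s}{4\pi}G^a_{\mu\nu}\tilde G^{a\mu\nu}|X\rangle|$, whose role in radiative decays goes back to Ref.~\cite{NSVZ}. Since $T_{\mu\nu}T^{\mu\nu}=2M_X^2\bm q^2$, its two-gluon part is $a_X=(2M_X^2/\pi^2)\int d\nu$. For the $J/\psi$ we have $1+u\le(1+ru)^2$, and therefore
\begin{equation}
(1+u)W\le1+u+\tfrac49(1-r)^2u\le(1+ru)^2 .
\end{equation}
The last step uses $2r-1\ge\frac49(1-r)^2$. Thus $h\le r/m^2$ and $I\le2\pi^2a_X/M^4$, with the same cutoff on both sides if one is needed. Equation~(\ref{eq:Bee}) becomes
\begin{equation}
{\cal B}(J/\psi\to\gamma X)\le1.7\,\big(a_X/{\rm GeV}^3\big)^2 .
\end{equation}
The summed BESIII modes require $a_X\gtrsim0.023~{\rm GeV}^3$. This is at least $40\%$ of the quenched glueball value, which is about $0.05~{\rm GeV}^3$~\cite{Chen06}. Conversely, that value allows rates up to about $4\times10^{-3}$. The coupling $a_X$ measures gluonic strength and is not a Fock-state probability.

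All these bounds are leading-order statements. They do not include radiative or relativistic corrections, and the latter do not cancel in $R$. Relativistic corrections have been found to be large in $\psi(2S)\to\gamma\eta^{(\prime)}$, where the perturbative rates exceed the data~\cite{HFW}. Those decays lie outside our kinematic domain, but we have not computed the corresponding corrections for the $X(2370)$.

\textit{Conclusion.}
We have shown that direct production and charmonium mixing are parts of one amplitude. In the mixing scheme, the asymptotic quenched amplitude already contains the linear mixing term, and Eq.~(\ref{eq:tau}) gives a lattice test of whether that limit has been reached. At leading order, and for any nodeless two-gluon wave function, positivity of the kernel excludes the cancellations found in Ref.~\cite{ZZ}. It replaces the angle-dependent $\psi(2S)$ rate by $6.6\%\le R\le27.5\%$. This corresponds to $(0.6\text{--}2.4)\times10^{-4}$ in the four observed modes, which BESIII can test. A value far outside this range would point to a node in the wave function or to a failure of the leading-order two-gluon description.

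\begin{thebibliography}{99}
\bibitem{BES11} M.~Ablikim {\it et al.} (BESIII), Phys. Rev. Lett. {\bf 106}, 072002 (2011).
\bibitem{BES24} M.~Ablikim {\it et al.} (BESIII), Phys. Rev. Lett. {\bf 132}, 181901 (2024).
\bibitem{MP} C.~J.~Morningstar and M.~J.~Peardon, Phys. Rev. D {\bf 60}, 034509 (1999).
\bibitem{Chen06} Y.~Chen {\it et al.}, Phys. Rev. D {\bf 73}, 014516 (2006).
\bibitem{BES26} BESIII Collaboration, arXiv:2607.20366.
\bibitem{Reanalyses} X.-K.~Dong, T.~Ji, M.~K\"u{\ss}ner and U.-G.~Mei{\ss}ner, arXiv:2610.11937; T.-C.~Peng and X.~Liu, arXiv:2611.24372.
\bibitem{Gui} L.-C.~Gui, J.-M.~Dong, Y.~Chen and Y.-B.~Yang, Phys. Rev. D {\bf 100}, 054511 (2019).
\bibitem{CGLS} Y.~Chen, L.-C.~Gui, G.~Li and W.~Sun, arXiv:2605.01757.
\bibitem{ZZ} R.~Zhu and Q.~Zhao, arXiv:2608.23428.
\bibitem{TLZ} Y.-D.~Tsai, H.-n.~Li and Q.~Zhao, Phys. Rev. D {\bf 85}, 034002 (2012).
\bibitem{Lat26} {\it Pseudoscalar Systems below 2.6 GeV from Lattice QCD with $N_f=1$ Strange Quarks}, arXiv:2612.14556.
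\bibitem{KKKS} J.~G.~K\"orner, J.~H.~K\"uhn, M.~Krammer and H.~Schneider, Nucl. Phys. B {\bf 229}, 115 (1983).
\bibitem{CFL} F.~E.~Close, G.~R.~Farrar and Z.~Li, Phys. Rev. D {\bf 55}, 5749 (1997).
\bibitem{Voloshin} M.~B.~Voloshin, Mod. Phys. Lett. A {\bf 19}, 181 (2004).
\bibitem{DS} P.~H.~Damgaard and K.~Splittorff, Phys. Rev. D {\bf 62}, 054509 (2000).
\bibitem{LW} W.~Lee and D.~Weingarten, Phys. Rev. D {\bf 61}, 014015 (2000).
\bibitem{Zhang} R.~Zhang, W.~Sun, Y.~Chen, M.~Gong, L.-C.~Gui and Z.~Liu, Phys. Lett. B {\bf 827}, 136960 (2022).
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{AP} T.~Appelquist and H.~D.~Politzer, Phys. Rev. Lett. {\bf 34}, 43 (1975).
\bibitem{NSVZ} V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. B {\bf 165}, 55 (1980).
\bibitem{HFW} J.-K.~He, C.-J.~Fan and C.~Wang, arXiv:2607.23737.
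\end{thebibliography}

\end{document}
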